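\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\WW}{\mathbb W}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
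\DeclareMathOperator{\re}{Re}

\title[Weyl filtrations at fractional levels]
{Rogers-Ramanujan expansions and Weyl filtrations at fractional levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\em\small Key words: Rogers-Ramanujan identities; $q$-Hermite polynomials;
Weyl modules; admissible representations; Kostka polynomials;
affine Schubert varieties; Nakano positivity.}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The positive expansion of Kac-Moody characters in $q$-Hermite polynomials
is extended in this paper to {\em non-integrable} modules. Let $\g$ be a
simply-laced simple Lie algebra with Coxeter number $h$, and let $k$ be a
rational number with denominator $u$ such that
\[
k\ \ge\ 1+h/u .
\]
We prove that every positive-energy $\hat\g$-module of level $k$ with
finite-dimensional graded pieces has a filtration by global Weyl modules.
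The condition holds for all rational $k\ge h+1$. The rational $k>1$ that
violate it accumulate only at $1$.

Thus {\em the positivity behind the Rogers-Ramanujan type sums of Cherednik
and Feigin does not require integrability}. The reason is that the modules
induced from level-one Demazure modules are projective.

\subsection{Dropping integrability}
The starting point of \cite{CF} is the identity
\begin{equation}\label{cf}
\frac{\theta}{(q)_\infty^n}\,P_c\ =\
\sum_{b\in P_+}q^{(b-c)^2/2}\,\frac{P_b}{(q)_b},
\qquad \theta=\sum_{a\in P}q^{a^2/2}X_a,
\end{equation}
for the $q$-Hermite polynomials $P_b$; see Section \ref{sec:main} for the
notation. Its iterations produce modular Rogers-Ramanujan type sums.
Cherednik and Feigin proposed to explain the case $c=0$ by a filtration of
the level-one modules by global Weyl modules, whose characters are
$P_b/(q)_b$. Kato and Loktev \cite{KL} constructed such filtrations for all
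integrable highest weight modules and identified the multiplicities with
level-restricted Kostka polynomials. See \cite{CK} for the nonsymmetric
theory. To our knowledge, these are the closest earlier results.

The last section of \cite{CF} observes that many classical identities call
for theta functions of fractional level, which integrable modules cannot
supply. We show that the filtration exists far beyond that setting. It
exists for the admissible modules of Kac and Wakimoto, and also for the
remaining simple modules, whose characters involve Kazhdan-Lusztig
polynomials. The latter statement seems to be new even for integral $k$.

\subsection{Around Forrester-Baxter polynomials}
For admissible modules with $k+h=p/u$, our multiplicities are explicit
alternating sums of Kostka polynomials. For $u=1$ they are the
level-restricted Kostka polynomials. For $A_1$ they are configuration sums
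of Forrester and Baxter \cite{FB}, and count partitions with prescribed hook
differences \cite{AB}; compare \cite{GK} for cylindric partitions in type $A$.

We prove that these sums have nonnegative coefficients for all simply-laced
root systems and all $b$, in the larger range $k>1-h/u$. Together with
(\ref{cf}), this gives Rogers-Ramanujan type sums with nonnegative terms
for characters of non-unitary minimal models of $W$-algebras.

\subsection{Using curvature}
Our modules are not unitary, but the proof goes through unitary ones.
Teleman's form of Nakano's identity \cite{Te} reduces the vanishing of
current algebra cohomology to a curvature estimate. Fishel, Grojnowski and
Teleman \cite{FGT} and Slofstra \cite{Sl} applied it to integrable modules
tensored with a symmetric algebra.

We add two steps. The first is a lower bound for the curvature of a dual
local Weyl module that {\em does not depend on its highest weight}. It comes
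from an $L^2$-metric on an affine Schubert variety and Berndtsson's theorem
on direct images \cite{Be}. The second step carries the resulting vanishing
theorem to all modules of level $k$. It adapts the extremal weight argument
of Bernstein and Gelfand \cite{BG}.

\subsection{What remains open}
Some lower bound for $k$ is necessary (Section \ref{sec:range}), but we do
not claim that ours is sharp. We obtain the multiplicities as graded
dimensions, not as explicit fermionic sums, and we treat only simply-laced
root systems.

The case $u=2$, $p=h+1$ is a natural candidate for the ``theta function of
level $1/2$'' of \cite{CF}. It lies just outside our results, which give
positivity for $u=2$ when $p\ge h+3$. See \cite{SW,Mi} for recent work on
the related Nahm sums.

\section{Weyl filtrations at fractional levels}\label{sec:main}

Let $R$ be an irreducible root system of type $A,D,E$ and rank $n$, with
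$\al^2=(\al,\al)=2$ for $\al\in R$. We write $W$ for the Weyl group,
$Q\subset P$ for the root and weight lattices, $P_+$ for the dominant
weights, $\al_i$ for the simple roots and $\vartheta$ for the highest root.
Then $h=(\rho,\vartheta)+1$.

Let $\g=\n_-\oplus\h\oplus\n_+$ be the corresponding Lie algebra and $G$ the
simply connected group. The simple module $V_\la$ has character $\chi_\la$,
a Laurent polynomial in the monomials $X_a$, $a\in P$. We set
\[
C_\la=(\la,\la+2\rho),\qquad
(q)_b=\prod_{i=1}^n\prod_{j=1}^{(b,\al_i)}(1-q^j),\qquad
(q)_\infty=\prod_{j\ge1}(1-q^j).
\]

\subsection{Current algebra modules}
The element $\xi t^m\in\g[t^{\pm1}]$ has degree $-m$. Let $\CC$ be the
category of graded $\g[t]$-modules $M=\oplus_{d\in\Z}M_d$ with
$\dim M_d<\infty$ and $M_d=0$ for $d\ll0$. We put
$\ch M=\sum q^d\ch M_d$, write $\dim_q$ for the graded dimension, and write
$q^dM$ for a shift of the grading.

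Let $\uu=t\g[t]$, with graded dual $\uu^*$. For $E\in\CC$, the relative
cohomology $H^r(E)=H^r(\g[t],\g;E)$ is computed by the complex
$(\Lambda^\bullet\uu^*\otimes E)^\g$. This complex is finite-dimensional in
each degree. For finite-dimensional $D$ we have the graded spaces
\[
\Ext^r(D,M)=H^r(D^*\otimes M),\qquad \Hom(D,M)=\Ext^0(D,M).
\]

{\bf Weyl modules.}
For $b\in P_+$, the {\em global Weyl module} $\WW_b$ is the universal
$\g$-integrable $\g[t]$-module generated by a vector $v_b$ of weight $b$ and
degree $0$ with $\n_+[t]v_b=0$. The {\em local Weyl module} $D_b$ is its
quotient by the relations $t\h[t]v_b=0$. Let $\WW_b^\vee\in\CC$ be the
graded dual of $\WW_b$, twisted by the Chevalley involution of $\g$. Its
socle is $V_b$.

We index the $q$-Hermite polynomials by dominant weights and write
\[
P_b(X;q)=\sum_{\nu\le b}K_{\nu b}(q)\chi_\nu .
\]
In type $A$, the $K_{\nu b}$ are the Kostka-Foulkes polynomials of the
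conjugate partitions. We use three known facts.

\smallskip
(W1) $D_b$ is the Demazure module generated over $\g[t]$ by the extremal
vector of weight $b$ in a level-one integrable module, and
$\ch D_b=P_b(X;q^{-1})$ \cite{FL,San,Ion}.

(W2) $\WW_b$ has a decreasing filtration whose quotients are shifts of
$D_b$, and $\ch\WW_b^\vee=P_b/(q)_b$ \cite{FL,CI}.

(W3) $\Ext^r(D_c,\WW_b^\vee)=0$ unless $r=0$ and $c=b$. In that case it is
spanned by the composition $D_b\to V_b\to\WW_b^\vee$ \cite{CI,Kl}; see also
\cite{KL}.
\smallskip

Enumerate $P_+=\{b_1,b_2,\ldots\}$ so that $b_i<b_j$ implies $i<j$. A
{\em Weyl filtration} of $M\in\CC$ is an exhaustive filtration
$0=M^0\subset M^1\subset\cdots$ in which $M^i/M^{i-1}$ is a direct sum of
shifts of $\WW_{b_i}^\vee$.

\subsection{Modules of level k}
Let $\KL_k$ be the category of graded $\hat\g$-modules of level $k$ that
belong to $\CC$. Put $\kappa=k+h$; we assume $\kappa>0$. Let
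$\Delta_k(\la)$ be the module induced from $V_\la$, placed in degree $0$.
Let $\nabla_k(\la)$ be its contragredient and $L_k(\la)$ its simple
quotient. The following facts are standard \cite{Kac,KK}.

\smallskip
(K1) The simple objects are the $q^dL_k(\la)$. For any $e$, a module in
$\KL_k$ has a finite filtration whose quotients are simple or concentrated
in degrees $>e$. So if $\Ext^r(D,M)\ne0$, the same holds for some simple
subquotient of $M$.

(K2) As a $\g[t]$-module, $\nabla_k(\la)$ is coinduced from $\g$. Hence
$\Ext^r(D,\nabla_k(\la))$ is $\Hom_\g(D,V_\la)$ for $r=0$ and vanishes for
$r>0$.

(K3) Let $q^dL_k(\nu)$ be a subquotient of $\nabla_k(\la)/L_k(\la)$. Then
$d\ge1$ and $C_\nu=C_\la+2\kappa d$. By the Kac-Kazhdan theorem, $(\nu,d)$
is obtained from $(\la,0)$ by a nonempty sequence of moves
\begin{equation}\label{move}
(\mu,e)\mapsto(\mu-m\al,\,e+mj),\qquad m=(\mu+\rho,\al)+\kappa j\in\Z_{>0}.
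\end{equation}
Here $\al\in R$ and $j\in\Z_{\ge0}$, with $\al>0$ if $j=0$.
\smallskip

The Euler characteristic of $\Ext$ depends only on the characters. So by
(K2), an expansion $\ch M=\sum_\nu m_\nu(q)\ch\Delta_k(\nu)$ gives
\begin{equation}\label{euler}
\sum_r(-1)^r\dim_q\Ext^r(D,M)=\sum_\nu m_\nu(q)\dim_q\Hom_\g(D,V_\nu).
\end{equation}
For $D=D_b$, the last factor is $K_{\nu b}(q)$.

\subsection{Main results}

\begin{theorem}\label{MAIN}
Let $k$ be a rational number with denominator $u$ such that $k\ge1+h/u$,
and let $M$ be any module in $\KL_k$.

(i) One has $\Ext^r(D_b,M)=0$ for all $b\in P_+$ and $r>0$. In particular,
the module induced from $D_b$ is projective in $\KL_k$.

(ii) The module $M$ has a Weyl filtration.

(iii) If $\ch M=\sum_\nu m_\nu(q)\ch\Delta_k(\nu)$, then
\begin{equation}\label{expansion}
\ch M=\sum_{b\in P_+}F_{M,b}(q)\,\frac{P_b}{(q)_b},\qquad
F_{M,b}=\sum_\nu m_\nu K_{\nu b}.
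\end{equation}
Moreover, $F_{M,b}=\dim_q\Hom(D_b,M)$, so its coefficients are nonnegative.
\end{theorem}

Applying (ii) to the contragredient of $M$ and dualizing, we obtain a
decreasing filtration of $M$ by global Weyl modules of $\g[t^{-1}]$. This is
the form used in \cite{CF}. For simple $M$, the $F_{M,b}$ are Laurent
polynomials, and the $m_\nu$ are given by Kazhdan-Lusztig theory \cite{KT}.
For irrational $k$ one has $L_k(\la)=\nabla_k(\la)$, so (i) is immediate
from (K1) and (K2).

\begin{corollary}\label{EXACT}
For $k$ as in the theorem, the functor $M\mapsto M^{\n_+[t]}$ is exact on
$\KL_k$. The subspace of weight $b$ in $M^{\n_+[t]}$ has graded dimension
$F_{M,b}/(q)_b$.
\end{corollary}

{\bf Admissible modules.}
Take integers $p\ge h$, $u\ge1$, and $\la\in P_+$ with
$(\la,\vartheta)\le p-h$. We set
\begin{equation}\label{FB}
F^{p,u}_{\la,b}(q)=\sum_{w,\beta}\sgn(w)\,
q^{\,u(C_\nu-C_\la)/2p}\,K_{\nu b}(q),\qquad
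\nu=w(\la+\rho)+p\beta-\rho .
\end{equation}
The sum is over those $(w,\beta)\in W\times Q$ for which $\nu$ is dominant.
If $p,u$ are coprime and $k=p/u-h$, this is $F_{M,b}$ for $M=L_k(\la)$, by
the Kac-Wakimoto character formula \cite{KW}.

\begin{theorem}\label{ADM}
If $p+h>u(h+1)$, then $F^{p,u}_{\la,b}$ has nonnegative coefficients for
every $b\in P_+$. Here $p$ and $u$ need not be coprime.
\end{theorem}

Theorem \ref{MAIN} and its corollary are proved in Section \ref{sec:pass},
and Theorem \ref{ADM} in Section \ref{sec:adm}.

\section{Curvature and vanishing}

Let $\xi\mapsto\xi^*$ be the standard antilinear anti-involution of $\g$ for
which $(\xi,\eta^*)$ is positive definite. Put $(\xi t^m)^*=\xi^*t^{-m}$.
Hermitian forms are linear in the first argument. We give $\uu$ the form
\[
\lan\xi t^m,\eta t^l\ran=m\,\delta_{ml}\,(\xi,\eta^*).
\]
Its orthonormal basis $\{x_i\}$ consists of the elements $\xi_at^m/\sqrt m$,
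where $\{\xi_a\}$ is an orthonormal basis of $\g$ made of root vectors and
elements of $\h$. An index $i$ is called {\em Cartan} if $x_i\in\h[t]$. All
brackets in this section are taken in $\g[t^{\pm1}]$, without the central
term.

\subsection{Nakano's identity}
A {\em Hermitian module} is a graded $\g[t]$-module $(E,\pi)$ with
finite-dimensional pieces and a positive definite form. We require that the
pieces be orthogonal and that $\pi(\xi)^*=\pi(\xi^*)$ for $\xi\in\g$. Extend
$\pi$ to a linear map on $\g[t^{\pm1}]$ by $\pi(x^*)=\pi(x)^*$. The
{\em curvature} and the {\em Nakano form} of $E$ are
\begin{align*}
\Theta_E(x,y)&=[\pi(x),\pi(y^*)]-\pi([x,y^*])\qquad(x,y\in\uu),\\
\NN_E(f)&=\sum_{i,j}\lan\Theta_E(x_j,x_i)f_i,f_j\ran ,
\end{align*}
where $f=(f_i)$ is a finitely supported family in $E$. We write $E\ge a$ if
$\NN_E(f)\ge a\|f\|^2$ for all $f$, where $\|f\|^2=\sum\|f_i\|^2$.

The same formula defines $\NN_E$ on families in $E\otimes E'$, for any
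Hermitian space $E'$. Lower bounds persist, as one sees by expanding in an
orthonormal basis of $E'$. Curvature is additive in tensor products, so
$E\ge a$ and $E'\ge a'$ imply $E\otimes E'\ge a+a'$.

An integrable highest weight module $L$ of level $\ell$ is unitary, and its
curvature is the central term. Thus
\begin{equation}\label{integrable}
\NN_L(f)=\ell\,\|f\|^2 .
\end{equation}

{\bf The connection.}
The formula
\[
\tau(\xi t^m)\,\eta t^l=\frac{l}{m+l}\,[\xi,\eta]\,t^{m+l}
\qquad(m\ge0,\ l>0)
\]
makes $\uu$ a Hermitian module; differentiation identifies it with
$\g[t]\,dt$. For $x,y\in\uu$ one has
\begin{equation}\label{tau}
\tau(x)y-\tau(y)x=[x,y],\qquad \tau(x)^*y=[x^*,y]_+ ,
\end{equation}
where $+$ denotes the component in $\uu$. Let $\Pi$ be the action on
$\Lambda^\bullet\uu^*\otimes E$ determined by $\tau$ and $\pi$. We put
$\Pi_i=\Pi(x_i)$ and $\tau_i=\tau(x_i)$. The contraction of a cochain $\om$
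with $y\in\uu$ is denoted by $\om(y)$, and $\om_i=\om(x_i)$.

The next identity is due to Teleman \cite{Te}; see also \cite{Sl}. We
include a proof, since the constant $2h$ and the case of equality both
matter below.

\begin{proposition}\label{NAK}
Let $E\in\CC$ be Hermitian and $\om\in(\Lambda^r\uu^*\otimes E)^\g$. Then
\begin{equation}\label{nakano}
\|d\om\|^2+\|d^*\om\|^2=\sum_i\|\Pi_i\om\|^2+\NN_E((\om_i))
+2h\sum_i\|\om_i\|^2 .
\end{equation}
In particular, if $E\ge a$ with $a>-2h$, then $H^r(E)=0$ for $r>0$.
\end{proposition}

\begin{proof}
Let $\iota_i$ be the contraction with $x_i$ and $\epsilon_i$ its adjoint.
The first relation in (\ref{tau}) gives $d=\sum\epsilon_i\Pi_i$. All sums
below are finite, for degree reasons. We have
\begin{align*}
\|d\om\|^2&=\sum_i\|\Pi_i\om\|^2
-\sum_{i,j}\lan\iota_j\Pi_i\om,\iota_i\Pi_j\om\ran,\\
\|d^*\om\|^2&=\sum_{i,j}\lan\Pi_j\om_i,\Pi_i\om_j\ran
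+\sum_{i,j}\lan[\Pi_j,\Pi_i^*]\om_i,\om_j\ran .
\end{align*}
Substitute $\iota_j\Pi_i\om=\Pi_i\om_j-\om(\tau_ix_j)$, and put
$Z=\sum\lan\Pi_i\om_j,\om(\tau_jx_i)\ran$. The sum of the two lines becomes
\begin{multline}\label{sum}
\sum_i\|\Pi_i\om\|^2+\NN_{\Lambda^{r-1}\uu^*\otimes E}((\om_i))+2\re Z\\
+\sum_{i,j}\lan\Pi([x_j,x_i^*])\om_i,\om_j\ran
-\sum_{i,j}\lan\om(\tau_ix_j),\om(\tau_jx_i)\ran .
\end{multline}
By (\ref{tau}), $[x_j,x_i^*]_+=-\sum_l\lan x_j,\tau_ix_l\ran x_l$. So the
positive powers of $t$ contribute $-Z$ to the fourth term. The negative
powers contribute the conjugate $-\bar Z$, and together they cancel
$2\re Z$.

Let $s_m$ be the sum of $\|\om_i\|^2$ over $x_i\in\g t^m$. Since $\om$ is
invariant, $\Pi(\zeta)\om(y)=\om([\zeta,y])$ for $\zeta\in\g$. The Casimir
operator acts on $\g$ as $2h$. Hence the brackets of degree zero contribute
$2h\sum_m s_m/m$ to the fourth term. The fifth term, with its sign, is
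\[
\sum_m\frac{m-1}{m^2}\sum_{a,a'}\|\om([\xi_a,\xi_{a'}]t^m)\|^2
=2h\sum_m\frac{m-1}{m}\,s_m .
\]
These two contributions add up to $2h\sum\|\om_i\|^2$.

It remains to see that the curvature of $\Lambda^{r-1}\uu^*$ contributes
nothing to (\ref{sum}). Take $x=\xi t^m$, $z=\zeta t^l$, $y^*=\eta t^{-e}$,
and set $N=m+l-e$. Then $\Theta_\uu(x,y)z$ vanishes if $N\le0$. For $N>0$,
the Jacobi identity shows that it is $t^N$ times
\[
\Bigl(\frac{\max(l-e,0)}{N}-\frac l{m+l}\Bigr)[\xi,[\eta,\zeta]]
+\Bigl(\frac{\max(m-e,0)}{N}-\frac m{m+l}\Bigr)[\zeta,[\eta,\xi]] .
\]
This is symmetric in $x$ and $z$. The contribution in question is
\[
-\sum_{i,j,l}\lan\om_i(\Theta_\uu(x_j,x_i)x_l),\ \iota_l\iota_j\om\ran ,
\]
and it vanishes because $\iota_l\iota_j$ is skew-symmetric in $j,l$.

For the last claim, represent a cohomology class by a cochain with
$d\om=d^*\om=0$, and use $\sum\|\om_i\|^2=r\|\om\|^2$.
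\end{proof}

\subsection{The symmetric algebra}
Let $T=\g[t^{\pm1}]/\g[t]$ and $S=\mathrm{Sym}(T)\in\CC$. Here we give
$\g[t^{\pm1}]$ the form $\delta_{ml}(\xi,\eta^*)$, without the factor $m$.
We identify $T$ with $t^{-1}\g[t^{-1}]$ and write $\pr$ for the projection
onto it. The module $S$ carries the Fock form, for which the adjoint of
multiplication by $a\in T$ is the derivation $a^\dagger$ extending
$v\mapsto\lan v,a\ran$.

Let $e$ run over a homogeneous orthonormal basis of $\g[t]$, and put
$a_{ie}=\pr[x_i^*,e]\in T$. The following calculation underlies \cite{FGT}.

\begin{lemma}\label{SYM}
One has $\NN_S(f)+2h\|f\|^2=\sum_e\bigl\|\sum_i a_{ie}f_i\bigr\|^2$.
\end{lemma}

\begin{proof}
On $T$ we have $\pi(x)=\pr\circ\ad x$ for every $x\in\g[t^{\pm1}]$. Therefore
\[
\Theta_T(x_j,x_i)v=\pr\,\ad x_i^*\,(1-\pr)\,\ad x_j\,v
=\sum_e\lan v,a_{je}\ran\,a_{ie}.
\]
So $\Theta_S(x_j,x_i)=\sum_e a_{ie}a_{je}^\dagger$. The Killing form is
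$2h(\cdot,\cdot)$, which gives $\sum_e\lan a_{ie},a_{je}\ran=2h\delta_{ij}$.
Hence $\Theta_S(x_j,x_i)+2h\delta_{ij}=\sum_e a_{je}^\dagger a_{ie}$.
\end{proof}

\subsection{Local Weyl modules}
We need the following case of Berndtsson's Theorem 1.2 in \cite{Be}. Let
$\tilde Y$ be a smooth projective variety, $\mathcal L$ a line bundle on it,
and $U\subset\C^J$ a ball. Suppose that the pullback of $\mathcal L$ to
$U\times\tilde Y$ has a smooth metric of semipositive curvature. Then the
resulting $L^2$-metrics on $H^0(\tilde Y,K_{\tilde Y}\otimes\mathcal L)$
define a Nakano semipositive bundle over $U$.

Explicitly, write these metrics as $\lan H(z)f,f\ran$ with $H(0)=1$. Then at
$z=0$,
\begin{equation}\label{bernd}
\sum_{i,j}\bigl\lan(\bar\partial_jH\,\partial_iH
-\partial_i\bar\partial_jH)f_i,\,f_j\bigr\ran\ \ge\ 0 .
\end{equation}

\begin{proposition}\label{DEM}
For every $b\in P_+$, the module $D_b^*$ has a Hermitian structure such that
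\[
\NN_{D_b^*}(f)+(h+1)\|f\|^2\ \ge\ 0 .
\]
The inequality is strict for nonzero $f$ supported on Cartan indices.
\end{proposition}

\begin{proof}
{\em The metric.} By (W1), $D=D_b$ lies in a unitary level-one module $L$,
whose norm we denote by $|\cdot|$. Let $Y^\circ$ be the $G[[t]]$-orbit of
$[v_b]$ in $\mathbb P(D)$. Its closure $Y$ is a Schubert variety in the
affine Grassmannian. It is normal with rational singularities, and
$H^0(Y,\OO(1))=D^*$ \cite[Chapter 8]{Ku}. The other orbits in $Y$ have
dimensions $2(\rho,c)$ with $c<b$, so they have codimension at least two.

The weights of $\h$ on the cotangent space at $[v_b]$ are the positive roots
$\al$, with multiplicities $(b,\al)$. Their sum is $hb$, which is also the
weight of the fiber of $\OO(-h)$. Hence $K_{Y^\circ}\otimes\OO(h)$ has a
nowhere vanishing $G[[t]]$-invariant section $\Omega$.

Choose a projective resolution $\tilde Y\to Y$ that is an isomorphism over
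$Y^\circ$. By the properties just listed, $f\mapsto f\Omega$ identifies
$D^*$ with $H^0(\tilde Y,K_{\tilde Y}\otimes\OO(h+1))$. We put
\begin{equation}\label{L2}
\|f\|^2=\int_{Y^\circ}\frac{|f\Omega|^2}{|v|^{2h+2}} .
\end{equation}
This norm is invariant under the compact form of $G$ and under loop
rotations. So it makes $(D^*,\pi)$ a Hermitian module. For
$\gamma\in G[[t]]$, replacing $|v|$ by $|\gamma v|$ in (\ref{L2}) replaces
$\|f\|$ by $\|\pi(\gamma)f\|$.

{\em The family.} Fix a finite set $J$ of indices. For $z\in\C^J$, let
\[
y=\sum_{i\in J}\bar z_ix_i,\qquad
g_z=1+y^*+\tfrac12(y^*)^2:\ D\to L .
\]
The map $g_z$ is holomorphic in $z$ and injective for small $z$. So the
weight $(h+1)\log|g_zv|^2$ defines a semipositive metric on $\OO(h+1)$ over
$U\times\tilde Y$, for a small ball $U$. Let $H(z)$ be the corresponding
family of $L^2$-metrics.

Write $[y,y^*]=a+a^*$ with $a\in\g[t]$ quadratic in $(z,\bar z)$, and put
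$\gamma_z=e^ae^y\in G[[t]]$. Since $L$ has level one,
\[
|y^*v|^2=|yv|^2+2\re\lan av,v\ran+|z|^2|v|^2 .
\]
Expanding to the second order, we obtain, uniformly in $v\in D$,
\[
|g_zv|^2=\bigl(1+|z|^2+O(|z|^3)\bigr)\,|\gamma_zv|^2 .
\]
It follows that
\[
H(z)=\bigl(1-(h+1)|z|^2\bigr)\,\pi(\gamma_z)^*\pi(\gamma_z)+O(|z|^3).
\]
Thus at $z=0$ we have $\partial_iH=\pi(x_i^*)$, $\bar\partial_jH=\pi(x_j)$,
and
\[
\partial_i\bar\partial_jH=\pi(x_i^*)\pi(x_j)+\pi([x_j,x_i^*])
-(h+1)\delta_{ij}.
\]
The left-hand side of (\ref{bernd}) is therefore
$\NN_{D^*}(f)+(h+1)\|f\|^2$.

{\em Strictness.} Let $J$ consist of Cartan indices. The vectors $x_i^*v_b$
are linearly independent, by the Heisenberg relations. They have positive
degrees, whereas $D$ lies in degrees $\le0$. So $(z,[v])\mapsto[g_zv]$ is an
immersion at $(0,[v_b])$, and our metric has strictly positive curvature
near this point.

Take a nonzero smooth function $\psi\ge0$ on $Y^\circ$, supported close to
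$[v_b]$. For small $U$ and $\varepsilon>0$, the metric stays semipositive if
$\varepsilon|z|^2\psi$ is subtracted from its weight. This adds
$\varepsilon|z|^2H_\psi+O(|z|^3)$ to $H(z)$. Here $H_\psi$ is the positive
definite form obtained by inserting $\psi$ in (\ref{L2}). Now (\ref{bernd})
gives
\[
\NN_{D^*}(f)+(h+1)\|f\|^2\ \ge\ \varepsilon\sum_i\lan H_\psi f_i,f_i\ran .
\qedhere
\]
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{VAN}
Let $L$ be an integrable highest weight module of level $\ell\ge h+1$. Then
$\Ext^r(D_b,L\otimes S)=0$ for all $b\in P_+$ and $r>0$.
\end{theorem}

\begin{proof}
Let $\om$ be a homogeneous $r$-cochain with values in
$D_b^*\otimes L\otimes S$ such that $d\om=d^*\om=0$. Put $f=(\om_i)$. By
(\ref{nakano}) and (\ref{integrable}),
\begin{multline*}
0=\sum_i\|\Pi_i\om\|^2+\bigl(\NN_S(f)+2h\|f\|^2\bigr)\\
+\bigl(\NN_{D_b^*}(f)+(h+1)\|f\|^2\bigr)+(\ell-h-1)\|f\|^2 .
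\end{multline*}
All four terms are nonnegative, so they all vanish. This settles the case
$\ell>h+1$. For $\ell=h+1$ we use the first three terms.

The residue pairing identifies $S$ with the polynomial functions of
$\phi\in\g[[t]]$. Under it,
$a_{ie}(\phi)=\mathrm{Res}\,(e,[\phi,x_i^*])\,dt$. By Lemma \ref{SYM}, the
vanishing of the second term means that
$\sum_i[\phi,x_i^*]\otimes\om_i(\phi)$ has no pole, for every $\phi$.

Take $\phi\in\h[[t]]$ with $\phi(0)$ regular. Then $\ad\phi$ is injective on
$\g_\al((t))/\g_\al[[t]]$ for each root $\al$. So $\om_i(\phi)=0$ unless $i$
is Cartan.

The null vectors of a semidefinite form make up a linear subspace. Since the
third term vanishes, any linear functional on
$\Lambda^{r-1}\uu^*\otimes L\otimes S$ sends $f$ to a null vector of the
form in Proposition \ref{DEM}. If the functional factors through evaluation
at $\phi$, this null vector is supported on Cartan indices, hence is zero.
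Thus $\om_i(\phi)=0$ for all $i$. As $r>0$, we get $\om(\phi)=0$.

Finally, the vanishing of the first term shows that $\om$ is
$\g[t]$-invariant. So $\phi\mapsto\om(\phi)$ is $G[[t]]$-equivariant. Every
$\phi\in\g[[t]]$ with $\phi(0)$ regular semisimple is conjugate into
$\h[[t]]$, and such $\phi$ are dense. Hence $\om=0$.
\end{proof}

\section{Passing to arbitrary modules}\label{sec:pass}

In this section $\ell=h+1$. The hypothesis of Theorem \ref{MAIN} then reads
\begin{equation}\label{hyp}
(\kappa-\ell)\,u\ \ge\ h .
\end{equation}

\subsection{Covering the simple modules}

\begin{lemma}\label{COVER}
Every $L_k(\la)$ is a quotient of $L\otimes\Delta_{k-\ell}(0)$ for a
suitably graded integrable highest weight module $L$ of level $\ell$.
\end{lemma}

\begin{proof}
Choose $L$ with an extremal vector of weight $\la$, and place this vector in
degree $0$. By \cite[Proposition 11.4]{Kac}, every weight $\nu$ of $L_d$
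satisfies
\begin{equation}\label{parab}
\nu^2-2\ell d\ \le\ \la^2 .
\end{equation}
In particular, $\n_+$ kills the extremal vector, so $V_\la$ is a summand of
the degree-zero piece of $L$. Write $L_{\le d}$ for the sum of the pieces of
degree at most $d$. The projection onto $V_\la$ gives a nonzero
$\g[t]$-homomorphism $L_{\le0}\to L_k(\la)$.

We extend it to $L_{\le d}$ for $d=1,2,\ldots$ in turn. The obstruction at
step $d$ lies in a sum of spaces $\Ext^1(V_\nu,L_k(\la))_d$ with
$V_\nu\subset L_d$. Suppose that one of them is nonzero. By (K2), $V_\nu$
then maps nontrivially to $\nabla_k(\la)/L_k(\la)$ in degree $d$, so (K3)
applies to $(\nu,d)$.

A move (\ref{move}) increases $\mu^2-2\ell e$ by
\[
2m\bigl(m-(\mu,\al)-\ell j\bigr)=2m\bigl((\rho,\al)+(\kappa-\ell)j\bigr).
\]
This is positive if $j=0$. If $j>0$, then $u$ divides $j$, since $\kappa j$
is an integer. So $(\kappa-\ell)j\ge h>|(\rho,\al)|$ by (\ref{hyp}), and the
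increase is again positive. Hence $\nu^2-2\ell d>\la^2$, contradicting
(\ref{parab}).

We obtain a nonzero $\g[t]$-homomorphism $L\to L_k(\la)$. Therefore the
level $k$ module induced from $L$ maps onto $L_k(\la)$. By the tensor
identity, this induced module is $L\otimes\Delta_{k-\ell}(0)$.
\end{proof}

\subsection{Descending induction}

\begin{lemma}\label{BOUND}
If $M\in\KL_k$ and $\Ext^r(V_\nu,M)\ne0$, then $M$ has a subquotient
$q^eL_k(\la)$ with $C_\la\le C_\nu-2\kappa r$. In particular,
$r\le C_\nu/2\kappa$.
\end{lemma}

\begin{proof}
For $r=0$, take $\la=\nu$. Let $r>0$. By (K1), we may assume $M=L_k(\la)$.
Then $\Ext^{r-1}(V_\nu,\nabla_k(\la)/L_k(\la))\ne0$ by (K2). By induction,
$\nabla_k(\la)/L_k(\la)$ has a subquotient $q^dL_k(\la')$ with
$C_{\la'}\le C_\nu-2\kappa(r-1)$. By (K3), $C_\la\le C_{\la'}-2\kappa$.
\end{proof}

{\bf Proof of Theorem \ref{MAIN}(i).}
Fix $b$ and suppose the claim fails. Since $D_b$ has finite length, Lemma
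\ref{BOUND} shows that there is a largest $r>0$ such that
$\Ext^r(D_b,M)\ne0$ for some $M\in\KL_k$. By (K1), we may take $M=L_k(\la)$.
Lemma \ref{COVER} gives an exact sequence in $\KL_k$,
\[
0\to M'\to L\otimes\Delta_{k-\ell}(0)\to M\to0 .
\]
The Poincar\'e-Birkhoff-Witt filtration of $\Delta_{k-\ell}(0)$ is
$\g[t]$-stable and finite in each degree. Its associated graded module is
$S$. So $\Ext^r(D_b,L\otimes\Delta_{k-\ell}(0))=0$ by Theorem \ref{VAN}.
Hence $\Ext^r(D_b,M)$ embeds in $\Ext^{r+1}(D_b,M')$, which vanishes by the
choice of $r$. This is a contradiction.

The induced module is projective because it represents the exact functor
$\Hom(D_b,\cdot)$. \qed

\subsection{Constructing the filtration}
The argument is the usual cohomological criterion for good filtrations;
compare \cite{Kl,KL}. Call $M\in\CC$ {\em acyclic} if $\Ext^r(D_c,M)=0$ for
all $c$ and all $r>0$. Let $M^i$ be the largest submodule of $M$ whose
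$\g$-types are among $b_1,\ldots,b_i$. These submodules exhaust $M$.

\medskip
{\bf Proof of Theorem \ref{MAIN}(ii),(iii).}
Suppose that the first $i-1$ quotients have the required form. Then
$M/M^{i-1}$ is acyclic, by (i) and (W3). Replacing $M$ by this quotient, we
may assume that $M^{i-1}=0$. Put $b=b_i$. The socle of $M^i$ is a sum of
shifts of $V_b$.

The weight $b$ is maximal in $M^i$. By the universal property of $\WW_b$,
each homogeneous functional on the weight-$b$ subspace of $M^i$ defines a
map from $M^i$ to a shift of $\WW_b^\vee$. Choose functionals that restrict
to a dual basis on the weight-$b$ part of the socle. They give a map
$M^i\to I$, where $I\in\CC$ is a direct sum of shifts of $\WW_b^\vee$. This
map is an isomorphism on socles, hence injective.

Suppose that $I/M^i\ne0$. It contains a shift of some $V_c$ with $c\le b$,
so there is a nonzero map $D_c\to I/M^i$. By (W3), every map $D_c\to I$
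lands in the socle, which lies in $M^i$. Therefore $\Ext^1(D_c,M^i)\ne0$.

On the other hand, $\Hom(D_c,M/M^i)=0$ by the maximality of $M^i$. So
$\Ext^1(D_c,M^i)$ embeds in $\Ext^1(D_c,M)=0$. This contradiction shows that
$M^i=I$, and proves (ii).

By (W3), the graded multiplicity of $\WW_b^\vee$ in the filtration is
$\dim_q\Hom(D_b,M)$. Now (iii) follows from (W2), (i) and (\ref{euler}).
\qed

\medskip
{\bf Proof of Corollary \ref{EXACT}.}
The weight-$b$ part of $M^{\n_+[t]}$ is $\Hom(\WW_b,M)$. Since $M$ is
bounded below, the maps of a given degree kill a sufficiently deep term of
the filtration in (W2). The quotient by this term has a finite filtration by
shifts of $D_b$. Both claims follow by applying Theorem \ref{MAIN} to its
steps. \qed

\section{Applications, positivity}

\subsection{Admissible modules}\label{sec:adm}
Here a direct use of Proposition \ref{DEM} gives a better range.

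\medskip
{\bf Proof of Theorem \ref{ADM}.}
Let $\g[t]$ act on $D_b$ through the substitution $t\mapsto t^u$, and divide
the degrees by $u$. Call the result $D$. It is an orthogonal sum of modules
from $\CC$ with fractionally shifted gradings, so Proposition \ref{NAK}
remains applicable.

The substitution commutes with $*$ and multiplies the form on $\uu$ by $u$.
So Proposition \ref{DEM} gives $D^*\ge-u(h+1)$. Let $L$ be the integrable
module $L_{p-h}(\la)$. Then
\[
D^*\otimes L\ \ge\ p-h-u(h+1)\ >\ -2h .
\]
Hence $\Ext^r(D,L)=0$ for $r>0$. We have
$\dim_q\Hom_\g(D,V_\nu)=K_{\nu b}(q^{1/u})$. The Weyl-Kac formula and
(\ref{euler}) now give
\[
F^{p,u}_{\la,b}(q^{1/u})=\dim_q\Hom(D,L),
\]
which has nonnegative coefficients. \qed

\subsection{Rogers-Ramanujan type sums}
Formula (\ref{expansion}) can be used as the first step of the iteration in
\cite{CF}. For $M$ as in Theorem \ref{MAIN} and any $s\ge0$, (\ref{cf})
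gives
\[
\frac{\theta^s\,\ch M}{(q)_\infty^{ns}}=
\sum_{c_0,\ldots,c_s\in P_+}
\frac{F_{M,c_0}(q)\ q^{((c_0-c_1)^2+\cdots+(c_{s-1}-c_s)^2)/2}}
{(q)_{c_0}\cdots(q)_{c_s}}\ P_{c_s},
\]
where every term has nonnegative coefficients.

{\bf Minimal models.}
By Weyl's character formula, we may replace $K_{\nu b}$ in (\ref{FB}) by the
coefficient of $X_\nu$ in $P_b$, provided that we sum over all of
$W\times Q$. Taking the coefficient of $X_\nu$ in (\ref{cf}) with $c=0$, we
find
\begin{equation}\label{Walg}
\sum_{b\in P_+}\frac{q^{b^2/2}F^{p,u}_{\la,b}(q)}{(q)_b}
=\frac1{(q)_\infty^n}\sum_{w\in W,\ \beta\in Q}
\sgn(w)\,q^{\,\nu^2/2+u(C_\nu-C_\la)/2p},
\end{equation}
with $\nu$ as in (\ref{FB}). Up to an additive constant, the exponent on the
right is
\[
\frac{\bigl((p+u)(\nu+\rho)-p\rho\bigr)^2}{2p(p+u)} .
\]
So for coprime $p,u$, the series is a power of $q$ times a character of the
$(p,p+u)$ minimal model of the $W$-algebra of $\g$ \cite{FKW}. The identity
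itself is formal. What is new is that, in the range of Theorem \ref{ADM},
its left-hand side has no cancellations.

\subsection{The range of levels}\label{sec:range}
Take $\la=0$ and $b=e\vartheta$, where $e=p-h+1$. The maximal submodule of
$\Delta_{p-h}(0)$ is generated by $V_b$ in degree $e=C_b/2p$. Since
$C_\nu<C_b$ for dominant $\nu<b$, only $\nu=0$ and $\nu=b$ contribute to
(\ref{FB}). Thus
\[
F^{p,u}_{0,b}=K_{0b}(q)-q^{ue}.
\]
By (W1), $\deg K_{0b}\le b^2/2=e^2$. So there is a negative coefficient if
$u>e$. An admissible vacuum module can therefore have a Weyl filtration only
if
\[
p\ \ge\ h+u-1 .
\]

We do not know whether this condition is sufficient. Note that Section
\ref{sec:pass} uses the value of $\ell$ only through Theorem \ref{VAN} and
(\ref{hyp}). If that theorem were true for $\ell=1$, then Theorem \ref{MAIN}
would hold for all coprime $p,u$ with $p\ge h+u$.

\subsection{The rank-one case}
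For $A_1$ we identify weights with integers. Then
\[
K_{\nu N}=\begin{bmatrix}N\\ (N-\nu)/2\end{bmatrix}
-\begin{bmatrix}N\\ (N-\nu)/2-1\end{bmatrix}
\]
in terms of $q$-binomial coefficients. Let $k+2=p/u$ in lowest terms, and
suppose that $p$ does not divide $a_0=\la+1$. Let $a_0<a_1<a_2<\cdots$ be
the integers $\ge a_0$ that are congruent to $\pm a_0$ modulo $2p$. All
nonzero Kazhdan-Lusztig polynomials equal $1$ here, so
\[
F_{L_k(\la),N}=\sum_{i\ge0}(-1)^i\,q^{\,u(a_i^2-a_0^2)/4p}\,K_{a_i-1,N}.
\]

For $a_0<p$ this is a hook-difference polynomial from \cite{AB}. Larger
$a_0$ give the tails of these alternating sums. So for $p\ge3u+2$, Theorem
\ref{MAIN} says that all nonzero coefficients of each tail have the sign of
its first term.

For instance, take $k=5/2$, so that $p=9$ and $u=2$. For $\la=7$ and $N=9$,
\[
F_{L_k(7),9}=K_{7,9}-q^2K_{9,9}=q+q^3+q^4+\cdots+q^8 .
\]
In the integrable case $p=9$, $u=1$, the term removed from $K_{7,9}$ is $q$
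instead of $q^2$.

\end{document}
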